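# Steady states and heating of ultracold atoms in an optical cavity at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Contents**

I. Introduction
II. Cold atomic ensembles in a lossy cavity
III. Friction and diffusion of fast atoms
IV. The stationary momentum distribution
V. Cooling and heating regimes
VI. Outlook
Appendices A, B, C

## I. Introduction

A photon scattered by an atom into a lossy resonator can leave with more energy than the pump supplied. This is the basis of cavity cooling [2,3], which has been extended to linewidths comparable to the recoil frequency $\omega_R$ [4]. With many atoms, the same scattering drives self-organization and realizes the Dicke transition in an open system [5].

Debnath and Bhattacherjee [1] review both subjects. They identify the cooling regions from the sign of a friction force of first order in the velocity. They obtain the steady states of the pumped gas in mean-field theory, keeping two momentum levels. Neither step decides whether the underlying master equation, with its infinite ladder of momenta, has a steady state at all.

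The best answers so far come from kinetic theory. For a homogeneous semiclassical gas with red detuning $\delta$, Niedenzu, Grießer and Ritsch [6] found a momentum distribution with tail $|p|^{-2\delta/\omega_R}$. It is normalizable for $\delta>\omega_R/2$ and has finite energy for $\delta>3\omega_R/2$. Piazza and Strack [7] obtained the same exponent for quantum gases in a $1/N$ expansion, which is restricted to the normal phase and fails near the superradiant threshold. Schmit *et al.* [8] recovered both thresholds from a rate equation. For the organized phase, a harmonic approximation [6] and a semiclassical Fokker–Planck treatment [9] give thermal states. To our knowledge, none of these predictions has been proved or disproved for the full atom–cavity master equation.

In this paper we treat that equation without eliminating the field, truncating the momenta or expanding in the coupling. We obtain three results.

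1. For any number of transversally pumped atoms, a steady state exists exactly when $\delta>\omega_R/2$. Every steady state has a nonzero power-law tail. This holds at every pump strength, including the self-organized regime, and for any quantum statistics.
2. Below this threshold the gas heats according to an explicit self-similar law, with kinetic energy proportional to $t^{1/2}$.
3. For one atom we treat the complete Hamiltonian, Eq. (7) of [1], with both pumps and an arbitrary light shift. The exponent then depends on the ratio of the pumps and is not fixed by the mean dispersive shift.

We use test functions corrected by averaging over fast oscillations, a method developed for classical oscillators and rotors by Hairer and Mattingly [10] and by Cuneo, Eckmann and Poquet [11]. Two further ingredients are needed here. One controls collective scattering by atoms of equal speed. The other shows that the amplitude of the tail cannot vanish.

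Section II gives the model and the theorem. Section III derives the friction and diffusion of fast atoms, Sec. IV finds the tail, and Sec. V completes the proof.

## II. Cold atomic ensembles in a lossy cavity

### A. The model

We consider $N$ atoms of mass $m$ moving along the cavity axis. We impose periodic boundary conditions over an integer number of wavelengths. With $\hbar=1$, $n=a^\dagger a$, $X=a+a^\dagger$ and $Y=i(a^\dagger-a)$, the dynamics is [1,12]

$$
H=\sum_{j=1}^N\Big[\frac{p_j^2}{2m}+(U_0n+V_{cl})\cos^2kx_j+gX\cos kx_j\Big]-\Delta_c n+\eta Y,
\tag{1}
$$

$$
\dot\rho=-i[H,\rho]+\kappa(2a\rho a^\dagger-n\rho-\rho n),\qquad \kappa>0 .
\tag{2}
$$

Here $g$ is the transverse pump, called $\eta_{eff}$ in [1], and $\eta$ is the longitudinal pump. We define

$$
\delta=\frac{NU_0}{2}-\Delta_c,\quad u=\frac{U_0}{2},\quad v=\frac{V_{cl}}2,\quad \bar n=\frac{\eta^2}{\kappa^2+\delta^2},\quad \omega_R=\frac{k^2}{2m}.
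$$

Up to a constant, the Hamiltonian becomes

$$
H=\sum_j\Big[\frac{p_j^2}{2m}+gX\cos kx_j+(un+v)\cos 2kx_j\Big]+\delta n+\eta Y .
\tag{3}
$$

We study Eq. (3) in two cases.

* **Case A.** The number $N$ is arbitrary, $g\neq0$ and $u=v=0$. The parameters $\delta$ and $\eta$ are arbitrary, so the mean light shift may be kept in $\delta$. This is the linearly coupled model whose two-level truncation is the Dicke model.
* **Case B.** There is one atom, and all parameters are arbitrary subject to $g^2+u^2\bar n>0$.

We work on the full $N$-atom Hilbert space. Bosons and fermions occupy invariant subspaces and are therefore included. We call a state *regular* if all moments of $n$ and of the momenta are finite. Appendix A constructs the evolution and shows that it preserves regularity.

### B. Threshold, tail and heating law

From now on momenta are measured in units of $k$. The symbol $p$ in a probability or a moment refers to a randomly chosen atom. The two constants that govern the problem are

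$$
\alpha=\frac{4g^2(\delta-u/2)+u^2\bar n\,\delta}{2\omega_R\,(g^2+u^2\bar n)},
\qquad
D=\frac{\kappa\,(g^2+u^2\bar n)}{8\omega_R^2}.
\tag{4}
$$

In Case A, $\alpha=2\delta/\omega_R$. We write $\bar\rho_T=T^{-1}\int_0^T\rho_t\,dt$.

**Theorem.** *In Cases A and B the following statements hold.*

*(a) Let $\alpha>1$. For every initial state, $\bar\rho_T$ converges in trace norm to a steady state. In every steady state,*

$$
\mathrm{Prob}(|p|>R)=\big(C_\rho+o(1)\big)R^{1-\alpha}\quad (R\to\infty),\qquad 0<C_\rho<\infty .
\tag{5}
$$

*In particular, the stationary kinetic energy is finite if and only if $\alpha>3$.*

*(b) Let $\alpha\le1$. There is no steady state. For every initial state and every $R$, the probability of $|p|\le R$ in $\bar\rho_T$ tends to zero.*

*(c) For every regular initial state,*

$$
\lim_{t\to\infty}\frac{\langle p^4\rangle_t}{t}=4D\max(1-\alpha,0).
\tag{6}
$$

*If $\alpha<1$, then $p^4/(16Dt)$ converges in law, and with all its moments, to the Gamma distribution of shape $(1-\alpha)/4$. The kinetic energy per atom satisfies*

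$$
\omega_R\langle p^2\rangle_t\sim 4\omega_R\,\frac{\Gamma\big(\frac{3-\alpha}4\big)}{\Gamma\big(\frac{1-\alpha}4\big)}\,\sqrt{Dt}.
\tag{7}
$$

Thus in Case A no steady state is thermal, however strong the pump is. For one atom pumped only from the side, $\alpha=2(U_0/4-\Delta_c)/\omega_R$, which contains half of the mean light shift. For one atom pumped only through the mirror, $\alpha=(U_0/2-\Delta_c)/2\omega_R$. With both pumps, $\alpha$ is the weighted mean (4) of these two values. The lattice $V_{cl}$ has no effect on it.

### C. Equations of motion

In the proofs we set $k=m=1$, so that $2\omega_R=1$. The letters $C$ and $c$ denote positive constants independent of the momentum scale $R$.

We describe the atoms by Weyl symbols and keep the field as an operator. For $l\in\mathbb Z^N$, the symbol $e^{il\cdot x}b(p)$ denotes the operator that sends $|p-l/2\rangle$ to $b(p)|p+l/2\rangle$. With $e_j$ the $j$th unit vector, define

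$$
\nabla_j^{l}F=F(p+\tfrac l2e_j)-F(p-\tfrac l2e_j),\qquad
A_j^{l}F=\tfrac12\big[F(p+\tfrac l2e_j)+F(p-\tfrac l2e_j)\big].
$$

We omit the superscript when $l=1$. Put $B_1=gX$, $B_2=un+v$ and $B\circ F=(BF+FB)/2$. Multiplication by $e^{\pm ilx_j}$ from the left or right shifts the argument of a symbol by half a step. The Heisenberg generator of Eq. (2) is therefore exactly

$$
\mathbb LF=p\cdot\partial_xF+\mathcal LF+\sum_j\sum_{l=1,2}\Big\{\sin(lx_j)\,B_l\circ\nabla_j^lF+\cos(lx_j)\,i[B_l,A_j^lF]\Big\}.
\tag{8}
$$

Here $\mathcal L$ is the generator of the damped cavity with Hamiltonian $\delta n+\eta Y$. We call the two terms in braces the *force term* and the *commutator term*.

Let $W=\mathcal LX=\delta Y-\kappa X+2\eta$. Then $\mathcal LW=-(\kappa^2+\delta^2)X-2\kappa W+2\kappa\eta$, and

$$
i[X,W]=-2\delta,\qquad i[X,\mathcal LW]=4\kappa\delta,\qquad \mathcal L(X^2)=2X\circ W+2\kappa .
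\tag{9}
$$

The photon number is controlled whatever the atoms do. Put $n_r=\langle a^{\dagger r}a^r\rangle$ and $\beta=(|\eta|+N|g|)/\kappa$. The light shift commutes with $a^{\dagger r}a^r$, so the Cauchy–Schwarz inequality gives

$$
\dot n_r\le-2\kappa r\,n_r+2\kappa r\beta\sqrt{n_rn_{r-1}}\le-\kappa r\,(n_r-\beta^2n_{r-1}).
\tag{10}
$$

For regular initial states, each $n_r$ is therefore bounded in time. Its time average is at most $\beta^{2r}+C\sum_{i\le r}n_i(0)/T$. Approximating by regular states and using Fatou's lemma, we find $n_r\le\beta^{2r}$ in every steady state.

## III. Friction and diffusion of fast atoms

We write $O(R^{-s})$ for a finite sum of symbols $Q\,e^{il\cdot x}b(p)$ with the following properties:

* $Q$ is a fixed polynomial in $a$ and $a^\dagger$;
* $|b|\le CR^{-s}$;
* $b$ vanishes unless some $|p_j|$ lies in $[R/L,LR]$, for a fixed $L$.

A self-adjoint operator of this kind lies between $\pm CR^{-s}(1+n)^d\,\Pi_R$ for some $d$. Here $\Pi_R$ projects on the states with some $|p_j|$ in that interval, after enlarging $L$. Every part of $\mathbb L$ except $p\cdot\partial_x$ preserves these orders.

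On even functions we define the diffusion operator

$$
\mathcal A\Phi=D\Big[\Big(\frac{\Phi'}{y^2}\Big)'-\alpha\frac{\Phi'}{y^3}\Big]=D\,y^{\alpha}\big(y^{-2-\alpha}\Phi'\big)'\qquad(y>0).
\tag{11}
$$

**Proposition 1.** *Let $\Phi\in C^8$ be even, with $\Phi(0)=0$ and $\Phi'$ compactly supported away from zero. For all large $R$ there are self-adjoint operators $F_R^\pm$ such that*

$$
F_R^\pm=R\sum_j\Phi(p_j/R)+O(R^{1/2}),
\tag{12}
$$

$$
\pm\Big[\mathbb LF_R^\pm-R^{-3}\sum_j(\mathcal A\Phi)(p_j/R)\Big]\ge-CR^{-7/2}(1+n)^d\,\Pi_R .
\tag{13}
$$

We prove this separately in the two cases. Throughout, $G(p)=\Phi'(p/R)$.

### A. One atom with both pumps

Define

$$
V=\sum_lB_l\cos lx,\qquad S=\sum_l\frac{B_l}{l}\sin lx,\qquad \mathcal M=\mathcal L+i[V,\cdot\,].
$$

An overbar denotes the average over $x$. Primes on $V$ and $S$ are derivatives in $x$, so that $S'=V$. Primes on functions of $p$ are derivatives in $p$. On symbols that are smooth on the scale $R$, Taylor expansion of Eq. (8) gives

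$$
\mathbb L=p\,\partial_x+\mathcal M-V'\circ\partial_p-\tfrac i8[V'',\partial_p^2\,\cdot\,]+\tfrac1{24}V'''\circ\partial_p^3+\dots
$$

Start from $F_0=R\Phi(p/R)$ and add $F_1=VG/p$ and $F_2=-(G/p^2)\mathcal LS$. These cancel the terms of order $1$ and $R^{-1}$. At order $R^{-2}$ there remains

$$
-\frac{G}{p^2}\mathcal M\mathcal LS-\frac12\Big(\frac Gp\Big)'(V^2)'+\frac1{24}V'''G''.
$$

This expression is odd in $x$. Choose a periodic $\tilde S$ with $\tilde S'=\mathcal M\mathcal LS$. The expression is then cancelled by

$$
F_3=\frac{G}{p^3}\tilde S+\Big(\frac Gp\Big)'\frac{V^2}{2p}-\frac{V''G''}{24p}+Q(p),
$$

where $Q=O(R^{-3})$ is independent of $x$ and still free. The terms of order $R^{-3}$ are

$$
\mathcal MF_3+\Big(\frac G{p^2}\Big)'V'\circ\mathcal LS-\frac i8\Big(\frac Gp\Big)''[V'',V].
\tag{14}
$$

We have $[V,V^2]=0$, $\overline V=0$ and $\overline{[V,V'']}=0$. After integration by parts, the average of (14) is

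$$
\mathcal L\overline{F_3}-\Big(\frac G{p^2}\Big)'\,\overline{V\circ\mathcal LV}-\frac G{p^3}\,\overline{i[S,\mathcal M\mathcal LS]} .
\tag{15}
$$

Let $\langle\cdot\rangle_0$ denote the expectation in the coherent state of amplitude $a_0=\eta/(\kappa+i\delta)$. The normally ordered monomials in $a-a_0$ and its adjoint are eigenvectors of $\mathcal L$, and only the constant has eigenvalue zero. We can therefore choose $Q$ so that (15) equals its own expectation $\langle\cdot\rangle_0$.

The identity $\mathcal L(V^2)=2V\circ\mathcal LV+2\kappa[a,V]^\dagger[a,V]$, with $[a,V]=g\cos x+ua\cos2x$, gives

$$
-\big\langle\overline{V\circ\mathcal LV}\big\rangle_0=\tfrac\kappa2(g^2+u^2\bar n)=D.
$$

Appendix B shows that $\langle\overline{i[S,\mathcal M\mathcal LS]}\rangle_0=D\alpha$. Hence (15) equals $R^{-3}(\mathcal A\Phi)(p/R)$.

The oscillating part of (14) is cancelled by a last term $F_4=O(R^{-4})$, and everything else is $O(R^{-4})$. This proves Proposition 1 in Case B, with $F_R^+=F_R^-=F_0+\dots+F_4$.

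### B. Collective scattering by $N$ atoms

In Case A it is convenient to start from a more general real function $F(p)$. We assume that $F$ is invariant under permutations and sign changes of the $p_j$, and that $\partial_jF$ vanishes unless $|p_j|\in[R/L,LR]$. We also assume

$$
|\partial F|\le C,\qquad |\partial^rF|\le CR^{-r/2}\quad(2\le r\le6).
\tag{16}
$$

Write $c_j=\cos x_j$, $s_j=\sin x_j$, $f_j=\nabla_jF$ and $f_{jk}=\nabla_kf_j$.

We call a term *removable* if it equals $\mathbb L$ applied to an $O(R^{-3})$ symbol, up to $O(R^{-7/2})$. Any term of the form $p\cdot\partial_xO(R^{-4})$ is removable. In particular, an $O(R^{-3})$ harmonic $e^{il\cdot x}$ is removable if $|l\cdot p|\ge cR$ on its support. We call such a harmonic *fast*.

**Single-atom corrections.** We have $\mathbb LF=gX\sum_js_jf_j$. Add

$$
F_1=gX\sum_j\frac{c_jf_j}{p_j},\qquad F_2=-gW\sum_j\frac{s_jf_j}{p_j^2},\qquad F_3=-g(\mathcal LW)\sum_j\frac{c_jf_j}{p_j^3}.
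$$

The derivative $p\cdot\partial_x$ of these three terms cancels $\mathbb LF$, $\mathcal LF_1$ and $\mathcal LF_2$ respectively. The term $\mathcal LF_3$ is fast, and the force term of $F_3$ is $O(R^{-4})$. By Eqs. (8) and (9), what remains is $E_1+E_2+E_3+E_4$, where

$$
\begin{aligned}
E_1&=g^2X^2\sum_{j,k}c_js_k\nabla_k(f_j/p_j), &
E_2&=2g^2\delta\sum_{j,k}s_jc_kA_k(f_j/p_j^2),\\
E_3&=-g^2(X\circ W)\sum_{j,k}s_js_k\nabla_k(f_j/p_j^2), &
E_4&=-4g^2\kappa\delta\sum_{j,k}c_jc_kA_k(f_j/p_j^3).
\end{aligned}
$$

The first two terms are $O(R^{-2})$ and the last two are $O(R^{-3})$.

**The term $E_2$.** Put $h_{jk}=A_k(f_j/p_j^2)$. A pair $j<k$ contributes

$$
g^2\delta\sum_\pm(h_{jk}\pm h_{kj})\sin(x_j\pm x_k).
$$

By the symmetry of $F$, the coefficient $h_{jk}\pm h_{kj}$ vanishes when $p_j\pm p_k=0$. Its quotient by $p_j\pm p_k$ is thus an average of first derivatives of $h_{jk}$ and $h_{kj}$. By (16), the quotient is $O(R^{-3})$ and its gradient is $O(R^{-7/2})$.

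Multiplying the quotient by $g^2\delta\cos(x_j\pm x_k)$ gives a correction that cancels the pair. It contains no field operator, so its only other contribution is a force term $O(R^{-7/2})$. The terms with $j=k$ are treated in the same way, by dividing by $2p_j$. Hence $E_2$ is removable.

**The terms $E_1$ and $E_3$.** Since $f_{jk}=f_{kj}$, the term $E_1$ is cancelled by $p\cdot\partial_x$ of

$$
F_4=\frac{g^2}2X^2\sum_{j,k}c_jc_k\,p_k^{-1}\nabla_k(f_j/p_j)=O(R^{-3}).
$$

Its commutator term vanishes and its force term is $O(R^{-7/2})$. By Eq. (9),

$$
\mathcal LF_4+E_3=g^2\kappa\sum_{j,k}s_js_k\nabla_k\frac{f_j}{p_j^2}
+\frac{g^2}2\mathcal L(X^2)\sum_{j,k}\Big[\frac{c_jc_k}{p_k}\nabla_k\frac{f_j}{p_j}-s_js_k\nabla_k\frac{f_j}{p_j^2}\Big].
\tag{17}
$$

The second sum is removable. For a pair $j<k$, the two brackets add up to

$$
p\cdot\partial_x\Big[\frac{f_{jk}}{p_jp_k}\Big(\frac{s_jc_k}{p_j}+\frac{c_js_k}{p_k}\Big)\Big]=p\cdot\partial_x\,O(R^{-4}).
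$$

For $j=k$, the part containing $\cos2x_j$ is fast. The rest has the form $\mathcal L(X^2)b(p)$, which equals $\mathbb L(X^2b)+O(R^{-7/2})$ because $X^2$ commutes with the coupling.

This step explains why the exponent does not depend on $N$ or $g$. The other atoms cannot change the noise felt by a fast atom.

**The remaining terms.** We are left with $E_4$ and the first sum in (17). Use $g^2\kappa=2D$ and $4\delta=\alpha$, remove the fast harmonics $\cos 2x_j$, and replace differences by derivatives. Up to $O(R^{-7/2})$ we obtain

$$
D\sum_j\Big[\partial_j\frac{\partial_jF}{p_j^2}-\alpha\frac{\partial_jF}{p_j^3}\Big]+D\sum_{j<k}\sum_\pm b^\pm_{jk}\cos(x_j\pm x_k),
\tag{18}
$$

where

$$
b_{jk}^\pm=\mp\,\partial_j\partial_kF\,\big(p_j^{-2}+p_k^{-2}\big)-\alpha\Big(\frac{\partial_jF}{p_j^3}+\frac{\partial_kF}{p_k^3}\Big).
$$

The second sum in (18) describes collective scattering. It has the same size as the first sum and must be controlled.

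Fix one of its terms and write $b=b_{jk}^\pm$, $\omega=p_j\pm p_k$ and $y=x_j\pm x_k$. Take a smooth function $0\le\zeta\le1$ that equals one near zero and is supported in $|\omega|\le\frac12$. The part $b(1-\zeta(\omega))\cos y$ is cancelled by the correction

$$
-b\,\frac{1-\zeta(\omega)}{\omega}\,\sin y .
$$

Up to $O(R^{-7/2})$, the force term of this correction consists of harmonics with frequencies $\pm p_j\pm\omega$ and $\pm p_k\pm\omega$. Their coefficients are bounded by $CR^{-3}/(1+\omega^2)$. For $|\omega|\ge R^{1/4}$ they are $O(R^{-7/2})$. For $|\omega|<R^{1/4}$, both $|p_j|$ and $|p_k|$ are of order $R$, so the harmonics are fast. Thus only $b\,\zeta(\omega)\cos y$ survives.

The quantization of the recoil now enters. The operator $e^{iy}$ changes $\omega$ by $2$. Hence $\zeta(\omega)\cos y$ couples each momentum eigenstate to at most one other, with matrix element at most $\frac12$. Since the gradient of $b$ is $O(R^{-7/2})$,

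$$
\pm\,b\,\zeta(\omega)\cos y\le\tfrac12|b|\,\mathbf 1\big(|\omega|\le\tfrac32\big)+O(R^{-7/2}).
\tag{19}
$$

**Choice of $F$.** Let $\chi\ge0$ be smooth, compactly supported in $(0,\infty)$, and equal to one near the positive part of the support of $\Phi'$. With $d_{jk}=|p_j|-|p_k|$, take

$$
F=R\sum_j\Phi(p_j/R)\pm\sum_{j<k}\Psi_{jk},\qquad
\Psi_{jk}=\lambda R^{-1/2}\chi\Big(\frac{|p_j|}R\Big)\chi\Big(\frac{|p_k|}R\Big)\sqrt{R+d_{jk}^2}.
$$

This function satisfies (16). Moreover, $\Psi_{jk}=O(R^{1/2})$ and $\partial\Psi_{jk}=O(R^{-1/2})$. Up to $O(R^{-3/2})$,

$$
\partial_j^2\Psi_{jk}=\partial_k^2\Psi_{jk}=|\partial_j\partial_k\Psi_{jk}|=\gamma_{jk},\qquad
\gamma_{jk}=\frac{\lambda R^{1/2}\chi(|p_j|/R)\chi(|p_k|/R)}{(R+d_{jk}^2)^{3/2}} .
$$

Up to $O(R^{-7/2})$, the first sum in (18) therefore equals

$$
R^{-3}\sum_j(\mathcal A\Phi)(p_j/R)\pm D\sum_{j<k}\gamma_{jk}\big(p_j^{-2}+p_k^{-2}\big).
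$$

The two resonances $p_j\approx p_k$ and $p_j\approx-p_k$ are disjoint on the support of $b$. By (19), the collective terms of a pair are bounded in both directions, up to the same error, by

$$
\frac D2\Big[\gamma_{jk}\big(p_j^{-2}+p_k^{-2}\big)+|\alpha|\Big(\frac{|G(p_j)|}{|p_j|^3}+\frac{|G(p_k)|}{|p_k|^3}\Big)\Big]\mathbf 1\big(|d_{jk}|\le\tfrac32\big).
$$

If $|d_{jk}|\le\frac32$ and $G(p_j)$ or $G(p_k)$ is nonzero, then $\gamma_{jk}\ge\lambda/2R$. Choose $\lambda=2|\alpha|\sup|\Phi'(y)/y|$. The last display is then at most $D\gamma_{jk}(p_j^{-2}+p_k^{-2})$, so the term produced by $\Psi_{jk}$ dominates the collective terms.

Let $F_R^\pm$ be $F$ together with all its corrections. It satisfies (12) and (13), which completes the proof of Proposition 1. ∎

## IV. The stationary momentum distribution

### A. Form of the tail

Let $\mu_T$ be the distribution of $|p|$ in $\bar\rho_T$. The momenta lie on a lattice, so every sequence $T\to\infty$ has a subsequence along which $\mu_T$ converges pointwise. The limit $\mu$ has total mass at most one. For a smooth function $h$ with compact support in $(0,\infty)$, define

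$$
I_h(R)=\frac1R\int p^\alpha\,h(p/R)\,d\mu(p).
$$

**Lemma 2.** *Let the initial state be regular or steady, and let $\mu$ be such a limit. There is a number $I_\infty\ge0$ such that $I_h(R)\to I_\infty\int h$ for every $h$. If $I_\infty=0$, all moments of $\mu$ are finite.*

*Proof.* First suppose that $\int h=0$. Then $\Phi'(y)=D^{-1}y^{2+\alpha}\int_0^yh$ has compact support, and $\mathcal A\Phi=y^\alpha h$.

For a regular initial state, $\langle F_R^\pm\rangle_t$ is bounded in time. The time average of $\langle\mathbb LF_R^\pm\rangle_t$ therefore tends to zero. For every $M$,

$$
(1+n)^d\,\Pi_R\le R^{1/4}\Pi_R+R^{-M}(1+n)^{d(1+4M)}.
$$

Using both signs of (13), together with (10), we get

$$
|I_h(R)|\le CR^{-1/4}R^{\alpha-1}\mu\big([R/L,LR]\big)+C_MR^{-M}
\tag{20}
$$

for every $M$. The constants do not depend on the initial state. By approximation, (20) also holds for every steady state.

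Now fix $h_0\ge0$ with $\int h_0=1$, and write $I=I_{h_0}$. Then $RI'(R)=-I_{(yh_0)'}(R)$, and $(yh_0)'$ has zero integral. The quantity $R^{\alpha-1}\mu([R/L,LR])$ is bounded by a constant times a sum of finitely many values $I(\lambda_iR)$, with fixed $\lambda_i$. Hence (20) gives the implication

$$
I(R)=O(R^b)\ \Longrightarrow\ RI'(R)=O(R^{b-1/4}),
\tag{21}
$$

where $O$ has its ordinary meaning.

Initially $I(R)=O(R^{\alpha-1})$. We apply (21) finitely many times, increasing $b$ slightly if necessary to avoid $b=\frac14$. This shows that $I$ is bounded, and then that it converges to a limit $I_\infty$. For general $h$, apply (20) to $h-(\int h)h_0$.

If $I_\infty=0$, we integrate (21) from infinity and iterate. This gives $I(R)=O(R^{-M})$ for every $M$. ∎

For $\alpha>1$, summing over dyadic intervals gives

$$
R^{\alpha-1}\mu\big((R,\infty)\big)\to \frac{I_\infty}{\alpha-1}.
\tag{22}
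$$

For $\alpha\le1$ we must have $I_\infty=0$. Otherwise infinitely many disjoint dyadic intervals would carry mass bounded away from zero.

### B. The tail cannot vanish

The expansion alone does not exclude $I_\infty=0$. A bound state of a closed cavity, for example, has a rapidly decaying momentum distribution. The next lemma shows that photon loss rules out such steady states.

**Lemma 3.** *In Cases A and B, for any value of $\alpha$, no steady state is regular.*

*Proof.* Suppose that $\rho$ is regular and steady. Put $P^2=\sum_jp_j^2$ and $K=P^2/2$. We fix $d\ge2$ as in Proposition 1 for the function $\Phi$ chosen below. Call a regular state $\sigma$ *good at scale $R$* if

$$
\mathrm{Prob}_\sigma(P\ge R)\ge\tfrac12,\qquad \langle(1+n)^d\rangle_\sigma\le M .
$$

Appendix C shows that, for every sufficiently large $M$ and every $R$, some good state satisfies $\sigma\le C_R\,\rho$.

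We prove the following claim. There is a $c>0$ such that, for suitable fixed $M$ and all large $R$, a good state $\sigma\le C'\rho$ at scale $R$ yields a good state $\sigma'\le(C'/c)\rho$ at scale $2R$.

Iterating the claim gives

$$
\mathrm{Prob}_\rho(P\ge2^iR)\ge \frac{c^i}{2C'}\qquad\text{for all }i.
$$

This is a power-law lower bound, which contradicts regularity.

*Step 1: a fixed fraction reaches $4R$.* Choose an even $\Phi$ that is nondecreasing in $|y|$ and constant for $|y|\ge5$, with

$$
\Phi(y)=\Big(|y|-\frac1{2\sqrt N}\Big)_+^{r}\qquad(|y|\le4).
$$

For sufficiently large $r$, Eq. (11) gives $\mathcal A\Phi\ge\Phi-C_1\mathbf 1(|y|\ge4)$.

Let $Z(t)=\sum_j\langle\Phi(p_j/R)\rangle_t$ for the evolution that starts from $\sigma$. Then $Z\le C_2$, and $Z(0)\ge z_0=\frac12\Phi(N^{-1/2})$. Let $\bar\sigma$ be the time average up to $T=\tau R^4$. For $t\le T$, Proposition 1 gives

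$$
Z(t)\ge z_0+R^{-4}\int_0^tZ\,dt'-C_1N\tau\,\mathrm{Prob}_{\bar\sigma}(P\ge4R)-CM(1+\tau)R^{-1/2}.
$$

Fix $\tau$ so that $z_0e^\tau/2>C_2$, and set $c=z_0/(4C_1N\tau)$. Suppose that the probability in this inequality were below $c$. For large $R$, Grönwall's inequality would then give $Z(T)\ge z_0e^\tau/2>C_2$, which is impossible. Hence

$$
\mathrm{Prob}_{\bar\sigma}(P\ge4R)\ge c .
$$

Stationarity of $\rho$ gives $\bar\sigma\le C'\rho$. Equation (10) gives $\langle(1+n)^d\rangle_{\bar\sigma}\le M_1$ for large $R$, with $M_1$ independent of $M$.

*Step 2: the fast part can be separated.* Applied to $\bar\sigma$, the right side of Eq. (2) equals $(\sigma_T-\sigma)/T$. All its terms except the kinetic commutator are bounded in trace norm by photon moments. Thus $\|[K,\bar\sigma]\|_1\le C$.

The Powers–Størmer inequality [13] states that $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ for positive trace-class operators. Applied to $\bar\sigma$ and $e^{isK}\bar\sigma e^{-isK}$, it gives

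$$
\|[e^{isK},\bar\sigma^{1/2}]\|_2\le C|s|^{1/2}.
$$

Let $0\le\vartheta\le1$ be a smooth function of $K/R^2$ that vanishes for $P\le2R$ and equals one for $P\ge4R$. Writing $1-\vartheta$ as a Fourier integral, we obtain $\|[\vartheta,\bar\sigma^{1/2}]\|_2\le C/R$.

Now define $\sigma''=\bar\sigma^{1/2}\vartheta^2\bar\sigma^{1/2}$. It satisfies $\sigma''\le\bar\sigma$ and $\mathrm{Tr}\,\sigma''\ge c$. Moreover,

$$
\mathrm{Tr}\big[\sigma''\mathbf 1(P<2R)\big]=\big\|\mathbf 1(P<2R)\,[\bar\sigma^{1/2},\vartheta]\big\|_2^2\le C/R^2 .
$$

Choose $M\ge M_1/c$. For large $R$, the state $\sigma'=\sigma''/\mathrm{Tr}\,\sigma''$ is good at scale $2R$ and satisfies $\sigma'\le(C'/c)\rho$. This proves the claim. ∎

## V. Cooling and heating regimes

We first extend Proposition 1 to powers of the momentum. Fix $q\ge4$ and take $\Phi'(y)=qy^{q-1}\chi_0(y)$ for $y>0$, where the functions $\chi_0(y/2^i)$ form a partition of unity. Sum $R^{q-1}F_R^\pm$ over all large $R=2^i$. The sum is locally finite in $p$.

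With $\hat p_j=(1+p_j^2)^{1/2}$, the resulting operators $\mathcal F_q^\pm$ satisfy

$$
-C\sum_j\hat p_j^{\,q-1/2}(1+n)^d\le\mathcal F_q^\pm-\sum_j|p_j|^q\le C\sum_j\hat p_j^{\,q-1/2}(1+n)^d,
\tag{23}
$$

$$
\pm\Big[\mathbb L\mathcal F_q^\pm-Dq(q-3-\alpha)\sum_j\hat p_j^{\,q-4}\Big]\ge-C\sum_j\hat p_j^{\,q-9/2}(1+n)^d .
\tag{24}
$$

### A. Steady state for $\alpha>1$

Choose $4<q<\alpha+3$. Young's inequality turns (23) and (24) into

$$
\mathcal F_q^-\ge\tfrac12\sum_j|p_j|^q-C(1+n)^{d'},\qquad
\mathbb L\mathcal F_q^-\le-c\sum_j\hat p_j^{\,q-4}+C(1+n)^{d'}.
$$

For a regular initial state, integration in time and Eq. (10) give

$$
\langle|p|^q\rangle_t\le C(1+t),\qquad \sup_{T\ge1}\,\langle|p|^{q-4}+n\rangle_{\bar\rho_T}<\infty .
\tag{25}
$$

The second bound makes the family $\bar\rho_T$ relatively compact in trace norm. This is the usual compactness route to a quantum steady state [14]. By the mean ergodic theorem [15], relatively compact time averages of a contraction semigroup converge to a fixed point. Regular states are dense, so the convergence extends to all initial states.

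In any steady state, (22) gives the tail (5) with $C_\rho=I_\infty/(\alpha-1)$. If $I_\infty$ were zero, Lemma 2 and the photon bound would make the state regular, contrary to Lemma 3. This proves part (a).

Since $q>4$, the first bound in (25) also gives $\langle p^4\rangle_t=o(t)$. This is Eq. (6) for $\alpha>1$.

### B. Escape of every atom for $\alpha\le1$

Take a regular initial state. By Sec. IV A, every limit $\mu$ has finite moments of all orders. We must show that $\mu=0$, including the possibility that some atoms escape while others stay.

Suppose that some limit is nonzero. Choose a maximal set $J$ of atoms such that, for some $R$,

$$
\limsup_{T\to\infty}\mathrm{Prob}_{\bar\rho_T}\big(|p_j|\le R\text{ for all }j\in J\big)>0 .
$$

The set $J$ is nonempty. Along a subsequence, $\mu_T$ converges, and the reduced state of the cavity and the atoms in $J$ converges entrywise to an operator $\rho_J$. The photon bound ensures that the subsequence can be chosen with $\rho_J\ne0$. By Fatou's lemma, $\rho_J$ is regular after normalization.

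Let $B$ be a matrix unit of this subsystem in the basis of momenta and photon numbers. Then

$$
\mathbb LB=\mathbb L_JB+g\sum_{k\notin J}B'\cos x_k,\qquad B'=i[X,B],
$$

where $\mathbb L_J$ is the generator with only the atoms in $J$. The sum is empty in Case B. The time average of the left side tends to zero.

Split the symbol $B'\cos x_k$ at $|p_k|=R$. The expectation of the part with $|p_k|<R$ tends to zero, by maximality of $J$. The other part differs from

$$
\mathbb L\Big[B'\,\frac{\sin x_k}{p_k}\,\mathbf 1(|p_k|\ge R)\Big]
$$

by an operator of norm at most $C/R$, because $B'$ is a finite sum of matrix units. The time average of this last expression tends to zero.

Letting $T\to\infty$ and then $R\to\infty$ gives $\mathrm{Tr}(\rho_J\mathbb L_JB)=0$ for every $B$. So $\rho_J$ is a regular steady state of the model with $|J|$ atoms, contrary to Lemma 3.

Hence $\mu_T\to0$ pointwise. By density this holds for all initial states, and in particular no steady state exists. This proves part (b).

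### C. The heating law

Let $\alpha\le1$, and take a regular initial state. By part (b), Eq. (10) and the Cauchy–Schwarz inequality, the time average of $\langle\hat p_j^{-1/2}(1+n)^d\rangle$ tends to zero. Integrating (24) with $q=4$ for both signs, and using (23), gives

$$
\langle p^4\rangle_t=4D(1-\alpha)t+o(t).
$$

Next take $q=4r$ with $r\ge2$. By Young's inequality, the error in (24) is at most $\varepsilon\sum_j\hat p_j^{\,4r-4}+C_\varepsilon(1+n)^{d'}$ for any $\varepsilon>0$. The error in (23) is treated in the same way. Induction on $r$ gives

$$
\lim_{t\to\infty}\frac{\langle p^{4r}\rangle_t}{t^r}=\prod_{i=1}^r4D(4i-3-\alpha)=(16D)^r\prod_{i=0}^{r-1}\Big(i+\frac{1-\alpha}4\Big).
$$

For $\alpha<1$ the last product is the $r$th moment of the Gamma distribution of shape $(1-\alpha)/4$. That distribution is determined by its moments, so convergence in law follows. Its moment of order $\frac12$ gives Eq. (7). This proves part (c) and completes the proof of the theorem. ∎

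## VI. Outlook

The thresholds $\delta=\omega_R/2$ and $\delta=3\omega_R/2$, first found in the kinetic theory of the homogeneous gas, are exact properties of the linearly coupled quantum model. Self-organization does not move them. For $0<\delta\le\omega_R/2$ the pump is on the side usually associated with cooling, and the two-level Dicke model has stable mean-field steady states. The untruncated model nevertheless heats without bound.

The growth rate (6) vanishes linearly at the threshold and could serve to locate it in a recoil-resolved cavity [4]. The limiting profile is proportional to $|p|^{-\alpha}\exp(-p^4/16Dt)$. It is analogous to the power law with a growing cutoff known from Sisyphus cooling [16].

Several questions remain open. We have not estimated $C_\rho$. It may be extremely small deep in the organized phase, where thermal approximations [6,9] can still describe the core of the distribution. We have not classified the steady states within a symmetry sector. Spontaneous emission, collisions and a moving mirror are outside the model. Finally, for $N\ge2$ the modulated light shift $u\neq0$ creates resonances between atoms whose speeds are in the ratio $2:1$, and our argument does not cover them.

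## Appendix A

We construct the evolution by a standard moment method; see [17] for general results of this type. Let $\Lambda=1+n^2+\sum_jp_j^2$. Truncating $H$ and $a$ to $\Lambda\le M$ gives a finite-dimensional Lindblad equation.

Every term of $H$ that does not commute with $\Lambda$ has size at most $C\Lambda^{1/2}$ and changes $\Lambda$ by at most $C\Lambda^{1/2}$. Photon loss lowers $\Lambda$. Consequently,

$$
\frac{d}{dt}\langle\Lambda^r\rangle\le C_r\langle\Lambda^r\rangle
$$

uniformly in $M$.

For regular initial data, Duhamel's formula then shows that the truncated solutions converge as $M\to\infty$, locally uniformly in time. The convergence holds in trace norm weighted by any power of $\Lambda$. The limit extends to a strongly continuous semigroup of quantum channels that preserves regular states.

On regular states Eq. (2) holds, and $d\langle F\rangle/dt=\langle\mathbb LF\rangle$ for all the polynomially bounded operators used above. A regular state is steady exactly when the right side of Eq. (2) vanishes.

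## Appendix B

We evaluate the friction coefficient in Eq. (15). The required identities are Eq. (9) and

$$
i[X,Y]=-2,\qquad i[n,X]=Y,\qquad i[n,Y]=-X,\qquad \mathcal Ln=\eta X-2\kappa n .
$$

They give $\mathcal LS=gW\sin x+\frac u2(\mathcal Ln)\sin2x$.

The part $\mathcal L$ of $\mathcal M$ contributes

$$
\overline{i[S,\mathcal L^2S]}=\frac{g^2}2\,i[X,\mathcal LW]+\frac{u^2}8\,i[n,\mathcal L^2n]=2\kappa\delta g^2-\frac{u^2\eta}8(\delta X+3\kappa Y).
$$

Since $\langle X\rangle_0=2\kappa\eta/(\kappa^2+\delta^2)$ and $\langle Y\rangle_0=-2\delta\eta/(\kappa^2+\delta^2)$, its expectation is $2\kappa\delta g^2+\frac12\kappa\delta u^2\bar n$.

In $\overline{i[S,i[V,\mathcal LS]]}$, only three choices of harmonics for $(S,V,\mathcal LS)$ have a nonzero average.

| Harmonics | Average over $x$ | Operator coefficient | Contribution |
|---|---|---|---|
| $(1,2,1)$ | $-\frac14$ | $g^2u\,i[X,i[n,W]]=2\kappa g^2u$ | $-\frac12\kappa g^2u$ |
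| $(1,1,2)$ | $\frac14$ | $\frac12g^2u\,i[X,i[X,\mathcal Ln]]=-2\kappa g^2u$ | $-\frac12\kappa g^2u$ |
| $(2,1,1)$ | $\frac14$ | $\frac12g^2u\,i[n,i[X,W]]=0$ | $0$ |

The total is $2\kappa g^2(\delta-u/2)+\frac12\kappa\delta u^2\bar n$. By Eq. (4), this equals $D\alpha$.

## Appendix C

We construct the good states that start the iteration in Lemma 3. Let $\rho$ be a regular steady state. Let $\mathcal S$ be the closure of its range in the space of vectors with all norms $\|\Lambda^r\psi\|$ finite.

**Invariance of $\mathcal S$.** We adapt the known invariance of the support of a steady state [14]. Put $H_\kappa=H-i\kappa n$, so that

$$
-iH_\kappa\rho+i\rho H_\kappa^\dagger+2\kappa a\rho a^\dagger=0 .
$$

The continuous functionals that vanish on $\mathcal S$ are the polynomially growing sequences $\xi$ with $\rho\xi=0$. Taking the expectation of the last equation in $\xi$ gives $\rho a^\dagger\xi=0$. Applying the equation to $\xi$ then gives $\rho H_\kappa^\dagger\xi=0$.

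By the Hahn–Banach theorem, $\mathcal S$ is invariant under $a$ and $H_\kappa$. It is therefore invariant under their commutator

$$
[a,H_\kappa]=(\delta-i\kappa)a+i\eta+\Xi,\qquad \Xi=g\sum_j\cos x_j+ua\cos2x,
\tag{26}
$$

and hence under $\Xi$. The last term of $\Xi$ occurs only for $N=1$.

**Control of the photon number.** For $\psi\in\mathcal S$, define

$$
\tau_\psi=\sum_{r\ge0}(2\beta)^{-2r}a^r|\psi\rangle\langle\psi|a^{\dagger r},\qquad \|\psi\|_*^2=\mathrm{Tr}\,\tau_\psi .
$$

Let $\mathcal X$ be the subspace on which $\|\psi\|_*$ is finite. It contains the range of $\rho$, because $n_r\le\beta^{2r}$ in the state $\rho$.

In the Hilbert norm $\|\cdot\|_*$, the operators $a$ and $\Xi$ are bounded on $\mathcal X$, and they commute. After normalization, every $\tau_\psi$ satisfies $n_r\le(2\beta)^{2r}$.

**The case $g\ne0$.** Commuting bounded operators on a Hilbert space have a joint approximate eigenvalue [18]. Thus there are numbers $z,w$ and vectors $\psi_i\in\mathcal X$ with $\|\psi_i\|_*=1$ such that

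$$
\|(a-z)\psi_i\|_*\to0,\qquad\|(\Xi-w)\psi_i\|_*\to0 .
$$

Put $f=g\sum_j\cos x_j+uz\cos2x-w$. It follows that $\mathrm{Tr}(\tau_{\psi_i}|f|^2)\to0$.

The function $f$ is a nonzero trigonometric polynomial, so its zero set has measure zero. The position distributions of $\tau_{\psi_i}$ therefore concentrate on sets whose measure tends to zero. The projector on $P<R$ has finite rank on the atomic space and a bounded kernel. Hence $\mathrm{Prob}_{\tau_{\psi_i}}(P<R)\to0$ for every fixed $R$.

**The case $g=0$.** Here $N=1$ and $u\eta\ne0$. No power of $a$ vanishes on $\mathcal S$. Indeed, if $a^r$ did, then Eq. (26) would give $0=[a^r,H_\kappa]=ir\eta\,a^{r-1}$ on $\mathcal S$, and induction would give $\mathcal S=0$.

For each $r$ we can therefore choose $\psi$ in the range of $\rho$ with $\varphi=a^r\psi\neq0$. For $l\le r$, the operator $\cos(2lx)a^r$ is a polynomial in $a$ and $\Xi$. Thus $\cos(2lx)\varphi\in\mathcal X$. Consider

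$$
\tau'=\sum_{l=1}^r\cos(2lx)\,\tau_\varphi\cos(2lx).
$$

The inequality $\cos^2y+\cos^22y\ge\frac7{16}$ gives $\mathrm{Tr}\,\tau'\ge cr\,\mathrm{Tr}\,\tau_\varphi$ for $r\ge2$. The photon moments of the normalized $\tau'$ are therefore bounded uniformly in $r$.

The factor $\cos 2lx$ shifts the momentum by $\pm2l$. For any given momentum, at most $CR$ values of $l$ can shift it into $|p|<R$. The normalized $\tau'$ thus gives this region probability at most $CR/r$, which tends to zero as $r\to\infty$.

**Domination by $\rho$.** In either case we have a mixture of vectors in $\mathcal S$ with uniformly bounded photon moments and arbitrarily small probability of $P<R$. Truncate the mixture to finitely many terms, and approximate each vector in $\mathcal S$ by one in the range of $\rho$. Every $\psi$ in that range satisfies $|\psi\rangle\langle\psi|\le C_\psi\rho$. The resulting state is good at scale $R$ and is bounded by a multiple of $\rho$, as required.
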